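\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dbm}{d_{\rm BM}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\ed}{\mathfrak{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\newenvironment{remark}[1]{\medskip\par\noindent{\bf #1.}\rm}
{\medskip\par}
\newenvironment{proof}[1]{\medskip\par\noindent{\sc #1.\ }}
{~\rule{0.5em}{0.5em}\medskip\par}

\begin{document}

\title{\bf Sufficient enlargements of almost minimal volume:\\
an optimal stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} A symmetric convex body $A$ in a
$d$-dimensional normed space $X$ is a {\it sufficient enlargement}
if every Banach space containing $X$ admits a projection onto $X$
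which maps its unit ball into $A$. Ostrovskii proved that
sufficient enlargements of minimal volume are zonotopes generated
by totally unimodular matrices. We obtain the optimal quantitative
form of this theorem. {\bf (1)} There is an absolute constant
$c>0$ such that, for $0<\delta\le1$, a sufficient enlargement whose
volume is at most $1+(c\delta)^d$ times the minimal one is within
Banach--Mazur distance $1+\delta$ of such a zonotope. {\bf (2)} In
every dimension $d\ge2$ this is sharp up to the value of $c$.
{\bf (3)} If no two-dimensional subspace of $X$ has a regular
hexagon as its unit ball, then a sufficient enlargement is close to
a parallelepiped, with an estimate which is linear in the excess of
volume.

\section{Introduction}

The purpose of this paper is to extend the two main results of
Ostrovskii \cite{Ost08} from sufficient enlargements of minimal
volume to those of almost minimal volume, with estimates of the
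optimal order. Background on the subject can be found in
\cite{Ost98,Ost08,Ost11}.

\subsection{Notation and definitions}

Throughout, $X$ is a real normed space of dimension $d\ge2$, and
$B_X$ is its closed unit ball. The unit ball of $\ell_p^d$ is
$B_p^d$. A {\it ball} is a compact convex set with non-empty
interior which is symmetric about $0$. The support function of a
ball $K$ is $h_K$. The {\it Banach--Mazur distance} $\dbm(K,L)$ is
the least $\lambda$ such that $K\subset UL\subset\lambda K$ for
some linear isomorphism $U$. For standard facts of convex geometry
see \cite{Sch93}.

\begin{definition}{\rm\cite{Ost96} A ball $A\subset X$ is a {\it
sufficient enlargement} (SE) for $X$ if every Banach space $Y$
containing $X$ isometrically admits a linear projection $P$ onto
$X$ with $P(B_Y)\subset A$. We write $v(X)$ for the least volume of
an SE for $X$. An SE of volume $v(X)$ is a {\it minimal-volume
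sufficient enlargement} (MVSE).}
\end{definition}

A {\it zonotope} is a finite Minkowski sum of segments $[-z,z]$. A
matrix is {\it totally unimodular} if its minors of all orders
belong to $\{-1,0,1\}$. Following \cite{Ost08}, let $\mt_d$ consist
of all images under linear isomorphisms of the zonotopes
$\sum_j a_j[-\tau_j,\tau_j]$, where $a_j>0$ and the $\tau_j$ are
the columns of a totally unimodular matrix with $d$ rows and of
rank $d$. Finally, with $H$ a regular hexagon, put
$$\kappa(X)=\min\{\dbm(B_E,H)-1:\ E\subset X,\ \dim E=2\}.$$

\subsection{Statements of the main results}

The following theorem extended earlier work on polyhedral spaces
\cite{Ost03} and on two-dimensional spaces \cite{Ost04}.

\begin{theorem}\label{T:old}{\rm\cite[Theorems 3 and 4]{Ost08}}
Every MVSE for $X$ belongs to $\mt_d$. If $\kappa(X)>0$, then every
MVSE for $X$ is a parallelepiped.
\end{theorem}

Every member of $\mt_d$ occurs as an MVSE \cite{Ost03}, and the
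spaces which have an MVSE other than a parallelepiped were later
characterized in \cite{Ost11}. For an SE with
$\vol A\le(1+\ep)v(X)$, the only general result known to us is
\cite[Lemma 2]{Ost08}: if $X$ is polyhedral, then $A$ {\it contains}
an SE whose distance to $\mt_d$ tends to $1$ as $\ep\to0$. The
error term produced by its proof is a power of $\ep$ with exponent
smaller than $(d+1)^{1-d^22^d}$, and the constants depend on $d$.
We show that the correct exponent is $1/d$, that the constant can
be taken independent of the dimension, and that the estimate holds
for $A$ itself.

\begin{theorem}\label{T:main} Let $c=e^{-43}$ and $0<\delta\le1$.
If $A$ is an SE for a $d$-dimensional space $X$ and
$$\vol A\le\left(1+(c\delta)^d\right)v(X),$$
then there is $T\in\mt_d$ such that $T\subset A\subset(1+\delta)T$.
\end{theorem}

We have not tried to optimize $c$. Apart from its value, the
theorem cannot be improved, even for zonotopes.

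\begin{theorem}\label{T:sharp} For every $d\ge2$ and
$0<\delta\le1/300$ there are a $d$-dimensional polyhedral space $X$
and a zonotope $A$, which is an SE for $X$, such that
$$\vol A\le\left(1+(62\delta)^d\right)v(X)\quad\hbox{and}\quad
\dbm(A,T)>1+\delta\ \hbox{ for all }T\in\mt_d.$$
\end{theorem}

The second assertion of Theorem \ref{T:old} is stable at a linear
rate.

\begin{theorem}\label{T:hex} If $\ep\ge0$ and $A$ is an SE for a
$d$-dimensional space $X$ with $\vol A\le(1+\ep)v(X)$, then
$$\kappa(X)\left(\dbm(A,B_\infty^d)-1\right)\le210\,d^3\ep.$$
\end{theorem}

\begin{remark}{Remarks. 1} Our proofs do not use Theorem
\ref{T:old}. Its first assertion follows from Theorem \ref{T:main}
as $\delta\to0$, since $\mt_d$ is closed among $d$-dimensional
balls \cite[Lemma 1]{Ost08}. Its second assertion is the case
$\ep=0$ of Theorem \ref{T:hex}.
\smallskip

\noindent{\bf 2.} Some upper bound on $\delta$ is necessary in
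Theorem \ref{T:main}. The ball $dB_1^d$ contains $B_\infty^d$, so
it is an SE for $X=\ell_\infty^d$, and its volume is at most
$e^dv(X)$. Its distance to every zonotope is at least $\sqrt{d/2}$.
Indeed, if
$\|x\|_\infty\le\sum_j|\langle z_j,x\rangle|\le\lambda\|x\|_\infty$
for all $x$, then Khintchine's inequality gives
$\sqrt2\lambda\ge\sum_j\|z_j\|_2\ge d^{-1/2}\sum_j\|z_j\|_1\ge\sqrt d$.
\smallskip

\noindent{\bf 3.} An example in Section \ref{S:hex} shows that the
dependence on $\ep$ and $\kappa(X)$ in Theorem \ref{T:hex} is
optimal already for $d=2$. It also shows that in Theorem
\ref{T:main} one cannot require $T$ to be an MVSE for $X$ itself.
We do not claim that the factor $d^3$ is optimal.
\smallskip

\noindent{\bf 4.} The zonotopes of finitely supported even
isotropic measures are SE for $\ell_2^d$. For zonoids of even
isotropic measures, B\"or\"oczky, Fodor and Hug \cite{BFH} proved
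stability of order $\ep^{1/3}$ in terms of the Wasserstein distance
between the measures. For such zonotopes Theorem \ref{T:hex} gives
order $\ep$ in terms of the Banach--Mazur distance.
\end{remark}

We take two ideas from \cite{Ost03,Ost08}: to compare the minors of
two matrices, and to normalize a matrix along a spanning forest and
then examine chordless cycles. The optimal estimate comes from the
way in which the basis and the forest are chosen. Our choices lose
only a factor $C^d$, with $C$ absolute, and such a factor is
harmless when the $d$-th root is taken.

\section{Proof of Theorem \ref{T:main}}\label{S:red}

We first reduce the theorem to a statement about finitely many
vectors. Fix alternating $d$-linear forms on $X$ and $X^*$, both
denoted by $\det$, such that
\begin{equation}\label{E:norm}
\det(x_1,\dots,x_d)\det(g_1,\dots,g_d)=\det(g_i(x_k)),\qquad
\max_{g_i\in B_{X^*}}|\det(g_1,\dots,g_d)|=1.
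\end{equation}
We use the volume on $X$ determined by $\det$. For a $d$-tuple of
pairs $(x_i,g_i)\in X\times B_{X^*}$ put
$$\Delta=|\det(x_1,\dots,x_d)|,\qquad
D=\Delta-\det(x_1,\dots,x_d)\det(g_1,\dots,g_d).$$
Both functions are non-negative, symmetric in the pairs, and
positively homogeneous in each $x_i$. They vanish if the $x_i$ are
linearly dependent.

A {\it decomposition} of $X$ is a finite family of pairs
$\zeta_j=(z_j,f_j)\in(X\setminus\{0\})\times B_{X^*}$,
$j=1,\dots,m$, such that $x=\sum_jf_j(x)z_j$ for all $x\in X$. Its
{\it zonotope} is $Z=\sum_j[-z_j,z_j]$. Clearly $B_X\subset Z$, and
Hahn--Banach extensions of the $f_j$ show that $Z$ is an SE. We
write $\zeta_J,z_J,f_J$ for the subfamilies indexed by a set $J$.
The Cauchy--Binet formula gives $\sum_{|J|=d}\det z_J\det f_J=1$,
and the volume formula for zonotopes \cite{She74} states that
$\vol Z=2^d\sum_{|J|=d}|\det z_J|$. Thus
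\begin{equation}\label{E:excess}
2^{-d}\vol Z-1=\sum_{|J|=d}D(\zeta_J)\ge0.
\end{equation}
We call this number the {\it excess} of the decomposition.

The first assertion of the next lemma is known, see \cite{GMP96}
and \cite[Theorem 6]{Ost98}.

\begin{lemma}\label{L:poly} With the above normalization,
$v(X)=2^d$. Let $A$ be an SE for $X$ with $\vol A\le(1+\ep)v(X)$,
and let $\ep'>\ep$. For every sufficiently small $s>0$ there are a
space $X'=(X,\|\cdot\|')$ with $\|x\|\le\|x\|'\le(1+s)\|x\|$ and a
decomposition of $X'$ of excess at most $\ep'$ whose zonotope
satisfies
\begin{equation}\label{E:ZA}
Z\subset A,\qquad \vol A\le(1+\ep')\vol Z.
\end{equation}
\end{lemma}

\begin{proof}{Proof} Let $A$ be any SE. Choose a norm
$\|x\|'=\max_{j\le m}|f_j(x)|$ satisfying the stated inequalities.
Embed $X$ into $Y=\ell_\infty(B_{X^*})$, and let $P:Y\to X$ be a
projection with $P(B_Y)\subset A$. By the Hahn--Banach theorem the
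map $(f_j(x))_j\mapsto x$ extends to an operator
$U:\ell_\infty^m\to Y$ of norm at most $1$. Let $z_j$ be the images
of the unit vectors under $PU$, and discard the pairs with $z_j=0$.
We obtain a decomposition of $X'$ with $Z\subset A$.

The volume normalized for $X'$ is $\lambda\vol$, where
$1\le\lambda\le(1+s)^d$. By (\ref{E:excess}),
$2^d\le\lambda\vol Z\le\lambda\vol A$. Letting $s\to0$ we get
$\vol A\ge2^d$. Functionals attaining the maximum in
(\ref{E:norm}), together with the biorthogonal vectors, form a
decomposition of $X$ of excess $0$. So $v(X)=2^d$. The remaining
assertions hold as soon as $(1+s)^d(1+\ep)\le1+\ep'$.
\end{proof}

\begin{lemma}[Main lemma]\label{L:main} Let $0<\delta\le1$, and let
$(z_j,f_j)_{j=1}^m$ be a decomposition of $X$ of excess at most
$(e^{-40}\delta)^d$. Then there are vectors $t_j\in X$ with
$$\sum_{j=1}^m\|z_j-t_j\|\le\delta$$
whose coordinate columns, in a suitable basis, are non-negative
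multiples of the columns of a totally unimodular matrix.
\end{lemma}

\begin{proof}{Proof of Theorem \ref{T:main}} (Lemma \ref{L:main} is
proved in the next section.) Apply Lemma \ref{L:poly} with
$\ep'=(e^{-40}\delta/8)^d>(c\delta)^d$. Then apply Lemma
\ref{L:main} to $X'$, with $\delta/8$ in place of $\delta$. Put
$T'=\sum_j[-t_j,t_j]$. Since $B_{X'}\subset Z$, we have
$|h_{T'}-h_Z|\le(\delta/8)h_Z$. Hence $T=(1+\delta/8)^{-1}T'$ is
$d$-dimensional, belongs to $\mt_d$, and satisfies
$$T\subset Z\subset\frac{1+\delta/8}{1-\delta/8}\,T.$$

Let $u\ge0$ be the least number with $A\subset(1+u)Z$. There are
$x\in A$ and a linear functional $\varphi$ such that
$|\varphi|\le1$ on $Z$ and $\varphi(x)=1+u$. For $r=u/(2+u)$ the
set $(1-r)x+rZ$ lies in $A\cap\{\varphi\ge1\}$. By (\ref{E:ZA}),
$r^d\le\ep'$, so $u=2r/(1-r)\le\delta/8$. It remains to note that
$(1+\delta/8)^2/(1-\delta/8)\le1+\delta$.
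\end{proof}

\section{Proof of the Main Lemma}

\subsection{Choice of coordinates}\label{S:coord}

Consider a decomposition of excess at most $\ep$, where
$0<\ep\le1$, and put $p=\sum_j\|z_j\|$. Let $g\in B_{X^*}$ satisfy
$g(z_j)=\|z_j\|$. The operator $x\mapsto x+g(x)z_j$ has determinant
$1+\|z_j\|$. Applying the Cauchy--Binet formula to the
decomposition with the pair $(z_j,g)$ adjoined, we get
$$\|z_j\|=\sum_{|L|=d-1}\det(z_j,z_L)\det(g,f_L)
\le\sum_{|J|=d,\ J\ni j}|\det z_J|.$$
Summation over $j$ gives $p\le d(1+\ep)\le2d$.

Let $\xi_1,\xi_2,\dots$ be independent random pairs, each obtained
by choosing $j$ with probability $\|z_j\|/p$ and taking
$(z_j/\|z_j\|,f_j)$. Put $\mu=d!\,p^{-d}$. By symmetry and
homogeneity,
$$\E\Delta(\xi_1,\dots,\xi_d)=\mu\sum_{|J|=d}|\det z_J|\ge\mu,
\qquad \E D(\xi_1,\dots,\xi_d)\le\mu\ep.$$
Writing out the expectation in $h$ of the variables, we obtain, for
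$0\le h\le d$ and any set $L$ of $d-h$ indices,
\begin{equation}\label{E:mixed}
\E\sum_{|J|=h}D(\xi_L,\zeta_J)=\frac{p^h}{h!}\,
\E D(\xi_1,\dots,\xi_d)\le\frac{p^h}{h!}\,\mu\ep.
\end{equation}

Suppose that $(b_k,g_k)_{k=1}^d$ are values of $d$ of these random
pairs, and that $D<\Delta$ for this tuple. Then $\|b_k\|=1$, the
number
$$\theta=\sign\det(b_1,\dots,b_d)\cdot\det(g_1,\dots,g_d)=1-D/\Delta$$
lies in $(0,1]$, and $\{b_k\}$, $\{g_k\}$ are bases of $X$ and
$X^*$. They need not be biorthogonal. Write
$$z_j=\sum_kz_{kj}b_k,\qquad f_j=\sum_kf_{kj}g_k.$$
Let $z_{I,J}$ and $f_{I,J}$ be the minors of the matrices
$(z_{kj})$ and $(f_{kj})$ with row set $I$ and column set $J$;
empty minors equal $1$. Put
$$\Phi(y,g)=|y|-\theta yg\qquad(y,g\in\R).$$
Replacing the pairs $(b_k,g_k)$, $k\in I$, by the pairs $\zeta_j$,
$j\in J$, multiplies the two determinants by $z_{I,J}$ and
$f_{I,J}$. Therefore
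\begin{equation}\label{E:minors}
\theta|f_{I,J}|\le1,\qquad
\Phi(z_{I,J},f_{I,J})=
\frac{D\left((b_k,g_k)_{k\notin I},\zeta_J\right)}
{|\det(b_1,\dots,b_d)|}\ge0.
\end{equation}

\begin{lemma}\label{L:basis} If $\eta:=30^d\ep<1$, the pairs
$(b_k,g_k)$ can be chosen so that
\begin{equation}\label{E:basis}
\sum_j\max_k|z_{kj}|\le8d,\qquad
\sum_{|I|=|J|}\Phi(z_{I,J},f_{I,J})\le\eta.
\end{equation}
The second sum includes the term $\Phi(1,1)=1-\theta$.
\end{lemma}

\begin{proof}{Proof} Let $M_n$ be the maximum of $\Delta(\xi_B)$
over the $d$-element sets $B\subset\{1,\dots,n\}$. If one of $2d$
indices is deleted at random, a given $d$-element set survives with
probability $1/2$. Hence $\E M_{2d}\le2\E M_{2d-1}$. (This is the
familiar device of backwards analysis, see \cite{Sei93}.)

Put $M=M_{2d-1}$, so that $\E M\ge\mu$. Let $B$ be the
lexicographically first set at which $M$ is attained, and let
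$$Q=\sum_j\max_{k\in B}\Delta(\xi_{B\setminus\{k\}},\zeta_j),\qquad
R=\sum_{L\subset B}\ \sum_{|J|=d-|L|}D(\xi_L,\zeta_J).$$
We have
$$\E Q=p\,\E\max_{k\in B}\Delta(\xi_{B\setminus\{k\}},\xi_{2d})
\le p\,\E M_{2d}\le4d\,\E M.$$
Extending the sum in $R$ to all $L\subset\{1,\dots,2d-1\}$ with
$|L|\le d$ and using (\ref{E:mixed}), we get
$\E R\le2^{2d-1}e^{2d}\mu\ep\le\frac12\eta\,\E M$. Thus the
non-negative variable $Q/(8d)+R/\eta$ has expectation at most
$\E M$. So there is an outcome with $M>0$ and
$Q/(8d)+R/\eta\le M$. For this outcome $D(\xi_B)\le R<M$. We take
$\xi_B$ as our tuple, and (\ref{E:basis}) follows from Cramer's
rule and (\ref{E:minors}).
\end{proof}

\subsection{Lemma on spanning forests}

The next lemma uses repeated splitting along sparse cuts, a
standard procedure in graph partitioning (see, for example,
\cite{KVV04}). What we need from it is a bound on the products of
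weights along paths.

\begin{lemma}\label{L:forest} Let $\delta>0$, and let $w$ be a
non-negative weight on the two-element subsets of $\{1,\dots,d\}$.
There is a forest $\mathcal F$ with vertex set $\{1,\dots,d\}$ such
that:
\begin{itemize}
\item[{\rm(a)}] the pairs whose elements lie in different
components of $\mathcal F$ have total weight at most $\delta/2$;
\item[{\rm(b)}] for every path in $\mathcal F$, the product of the
numbers $\min\{1,w(\ed)/\delta\}$ over its edges $\ed$ is at least
$e^{-14d}$.
\end{itemize}
\end{lemma}

\begin{proof}{Proof} Start with the partition into one part. If
some part can be split into non-empty sets $S',S''$ so that the
weight between them is at most $\delta|S'||S''|/d^2$, split it.
Repeat as long as possible. The total weight of the separated pairs
is at most $\delta\binom d2/d^2\le\delta/2$.

Let $S$ be a part of the final partition, with $n=|S|\ge2$. The
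pairs of positive weight form a connected graph on $S$. Give an
edge $\ed$ the length $\max\{0,\log(\delta/w(\ed))\}$. Choose a
root, and number the vertices $1,\dots,n$ so that their distances
from the root satisfy $0=x_1\le\dots\le x_n$. It suffices to prove
$x_n\le7d$, for then a tree of shortest paths from the root
satisfies (b).

For $1\le i<n$ put $\beta_i=\log\frac{4d^2}{i(n-i)}\ge\log4$. The
weight between $\{1,\dots,i\}$ and $\{i+1,\dots,n\}$ exceeds
$\delta i(n-i)/d^2$, while
$\sum_{k\le i<l}2^{-(l-k+1)}\le\sum_{q\ge1}q2^{-q-1}=1$. So there
are $k\le i<l$ with
$w(\{k,l\})>\delta i(n-i)d^{-2}2^{-(l-k+1)}$. For this pair
$$x_l-x_k\le\beta_i+(l-k-1)\log2\le\beta_k+\dots+\beta_{l-1}.$$
The intervals $[k,l]$ obtained in this way cover $[1,n]$. In a
minimal subcover each segment $[i,i+1]$ is contained in one or two
intervals. Consequently
$$x_n\le2\sum_{i=1}^{n-1}\beta_i
=2(n-1)\log4+4\log\frac{d^{n-1}}{(n-1)!}\le(2\log4+4)d<7d,$$
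as required.
\end{proof}

\subsection{Lemma on rounding}

We use the following estimate. Let $N,N'$ be square matrices with
$\sum_{k,j}|N'_{kj}-N_{kj}|\le s$, and suppose that all proper
minors of $N$ have absolute value at most $K$, where $K\ge1$. Then
\begin{equation}\label{E:pert}
|\det N'-\det N|\le K(e^s-1).
\end{equation}
Indeed, if $s_j$ is the $\ell_1$-norm of the $j$-th column of
$N'-N$, multilinearity bounds the left-hand side by
$K(\prod_j(1+s_j)-1)$.

Call a pair $(y,g)$ of real numbers {\it $\gamma$-matched} if
\begin{itemize}
\item[(M1)] $|g|\le1+\gamma$;
\item[(M2)] $|g|\le2/3$ implies $|y|\le\gamma$;
\item[(M3)] $|y|\ge1/2$ implies $|g-\sign y|\le\gamma$.
\end{itemize}
This property is preserved when both signs are changed.

Let $Y$ and $G$ be real matrices with the same row indices and the
same column indices. Consider a tree whose vertices are all the
rows and all the columns, and each of whose edges joins a row to a
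column. A set of vertices is {\it admissible} if it is obtained
from a path of the tree joining a row to a column by deleting some
(possibly no) disjoint pairs of adjacent inner vertices. An
admissible set has equally many rows and columns, so it determines
a minor of $Y$ and a minor of $G$.

\begin{lemma}\label{L:round} Suppose that there are at most $d$
rows, that $0<\gamma\le25^{-d}/10$, and that $|Y_{kj}|=1$ whenever
$k$ and $j$ are adjacent in the tree. If the two minors determined
by each admissible set form a $\gamma$-matched pair, then there are
$\tau_{kj}\in\{-1,0,1\}$ such that, for all $k,j$,
$$|Y_{kj}-\tau_{kj}|\le25^d\gamma,\qquad
|G_{kj}-\tau_{kj}|\le25^d\gamma.$$
\end{lemma}

\begin{proof}{Proof} Let the path $P$ from $k$ to $j$ have $2h$
vertices; then $h\le d$. We construct $\tau_{kj}$ by induction on
$h$, with both errors at most $\rho=25^h\gamma\le1/10$. The set
$\{k,j\}$ is admissible, so $(y,g)=(Y_{kj},G_{kj})$ is
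$\gamma$-matched. For $h=1$ take $\tau_{kj}=y$ and use (M3).

Let $h\ge2$. The numbers $\tau$ are already defined for all
row--column pairs of $P$ other than $(k,j)$. For $1\le q<h$, there
are $2q+1$ such pairs at distance $2(h-q)-1$. So for each of $Y$
and $G$ the sum of the errors over these pairs is at most
\begin{equation}\label{E:errors}
\rho\sum_{q\ge1}(2q+1)25^{-q}<0.13\rho.
\end{equation}

Form a graph on the vertices of $P$ whose edges are those of these
pairs for which $\tau\ne0$. It contains $P$. Among its paths from
$k$ to $j$ whose vertices appear in the same order as on $P$,
choose a shortest one, $P'$. This path has no chords and has at
least four vertices. Between consecutive vertices it skips an even
number of vertices of $P$, so its vertex set is admissible.

Let $N(x)$ be the matrix on the rows and columns of $P'$ with entry
$x$ at $(k,j)$ and entries $\tau$ elsewhere. The non-zero entries
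of $N(0)$ correspond to the edges of $P'$. A forest has at most one
perfect matching, so all minors of $N(0)$ are $0$ or $\pm1$. Hence
all minors of $N(x)$ have absolute value at most $1+|x|$. Both $P'$
and $P'$ without its ends have a perfect matching, so
$\det N(x)=\pm(x-\sigma)$ for some $\sigma\in\{-1,1\}$.

Put $\beta=\rho/7$; then $e^{0.13\rho}-1\le\beta$. By
(\ref{E:pert}) and (\ref{E:errors}), the minors of $Y$ and $G$
determined by $P'$ give, up to a common sign, a $\gamma$-matched
pair $(y',g')$ with
$$|y'-(y-\sigma)|\le(1+|y|)\beta,\qquad
|g'-(g-\sigma)|\le3\beta.$$
Multiplying $y,g,y',g'$ by $\sigma$, we may assume that $\sigma=1$.
By (M1) for $g'$ and $g$ we have
$-1/2\le-\gamma-3\beta\le g\le1+\gamma$.

Suppose that $g\le1/2$. Then $|y|\le\gamma$ by (M2), so
$y'\le-1/2$. By (M3), $|g'+1|\le\gamma$, and therefore
$|g|\le\gamma+3\beta\le\rho$. Both $y$ and $g$ are within $\rho$ of
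$0$.

Suppose that $g>1/2$. Then $|g'|\le1/2+3\beta\le2/3$, so
$|y'|\le\gamma$ by (M2). Thus
$|y-1|\le\gamma+2\beta+\beta|y-1|$, which gives $|y-1|\le\rho$. Now
(M3) gives $|g-1|\le\gamma$. Both $y$ and $g$ are within $\rho$ of
$1$.
\end{proof}

\subsection{Construction of a totally unimodular matrix}

\begin{proof}{Proof of Lemma \ref{L:main}} Put
$\ep=(e^{-40}\delta)^d$ and use the coordinates given by Lemma
\ref{L:basis}. Note that $1-\theta\le\eta\le\delta/20$. Let
$\nu_j=\max_k|z_{kj}|>0$. Partition the column indices into sets
$C_1,\dots,C_d$ so that $|z_{lj}|=\nu_j$ for $j\in C_l$. Put
$$a(k,l)=\sum_{j\in C_l}|z_{kj}|,\qquad m_l=a(l,l),\qquad
w(\{k,l\})=a(k,l)+a(l,k)\quad(k\ne l).$$
By (\ref{E:basis}), $\sum_lm_l=\sum_j\nu_j\le8d$. Let $\mathcal F$
be the forest given by Lemma \ref{L:forest} for $w$ and $\delta$.
\medskip

\noindent{\bf Step 1. A vector for each edge.} Write each edge of
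$\mathcal F$ as $\ed=\{k,l\}$, where $a(k,l)\ge w(\ed)/2>0$, and
put
$$l(\ed)=l,\qquad
\lambda_\ed=\frac{\min\{\delta,w(\ed)\}}{4(1+m_l)},\qquad
C_\ed=\{j\in C_l:\ 2m_l|z_{kj}|\ge a(k,l)\nu_j\}.$$
The indices in $C_l\setminus C_\ed$ contribute at most one half of
$a(k,l)$. So $s_\ed:=\sum_{j\in C_\ed}|z_{kj}|\ge w(\ed)/4$.
Independently for different edges, choose $j(\ed)\in C_\ed$, taking
$j$ with probability $|z_{kj}|/s_\ed$. Let
$$u_\ed=\alpha_\ed z_{j(\ed)},\qquad
\alpha_\ed=\lambda_\ed/|z_{k,j(\ed)}|.$$
The coordinates of $u_\ed$ satisfy
\begin{equation}\label{E:u}
\lambda_\ed=|u_{k\ed}|\le|u_{l\ed}|\le
\frac{2m_l\lambda_\ed}{a(k,l)}\le1.
\end{equation}
Also, for $j\in C_\ed$,
\begin{equation}\label{E:alpha}
\E\left(\alpha_\ed{\bf 1}_{\{j(\ed)=j\}}\right)=\lambda_\ed/s_\ed\le1.
\end{equation}
A path in $\mathcal F$ has at most $d-1$ edges, and each $l$ equals
$l(\ed)$ for at most two of them. The inequality of the means gives
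$\prod_l(1+m_l)\le9^d$. So by Lemma \ref{L:forest}(b), along every
path,
\begin{equation}\label{E:W}
\prod_\ed\lambda_\ed\ge\delta^{d-1}e^{-14d}(4\cdot81)^{-d}
\ge\delta^{d-1}e^{-20d}=:W.
\end{equation}

\noindent{\bf Step 2. Fixing the random choice.} Let $\mathcal E$
be the family of all sets of edges which are contained in a path of
$\mathcal F$, the empty set included. Then
$|\mathcal E|\le d^22^d\le8^d$. For $E\in\mathcal E$ and a set $I$
of $|E|$ rows, let $\Phi(I;E)=\Phi(y,g)$. Here $y$ is the
determinant formed by the rows $I$ of the columns $u_\ed$,
$\ed\in E$, and $g$ is formed by the same rows of the columns
$f_{j(\ed)}$, taken in the same order. For $|I|=|E|+1$ define
$\Phi(I;E,j)$ in the same way, with the additional columns $z_j$
and $f_j$. These numbers are non-negative by (\ref{E:minors}). Put
$$R_0=\sum_{E\in\mathcal E}\sum_I\Phi(I;E),\qquad
R_j=\sum_{E\in\mathcal E}\sum_I\Phi(I;E,j)\quad(1\le j\le m).$$

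Fix $E$ and $I$. Choices in which a column index is repeated
contribute $0$. The sets $C_l$ are disjoint, and each serves at
most two edges of $E$. So a given set $J$ of $|E|$ indices arises
from at most $2^d$ choices of $(j(\ed))_{\ed\in E}$. By
independence and (\ref{E:alpha}),
$$\E\Phi(I;E)\le2^d\sum_{|J|=|I|}\Phi(z_{I,J},f_{I,J}).$$
The same bound with an extra factor $d$ holds for
$\E\sum_j\Phi(I;E,j)$, since at most $d$ elements of $J$ can play
the role of $j$. By (\ref{E:basis}) we can therefore fix an outcome
for which
\begin{equation}\label{E:R}
R_0+\sum_{j=1}^mR_j\le8^d(d+1)2^d\eta\le960^d\ep\le
e^{7d}\ep=:\eta_1.
\end{equation}

\noindent{\bf Step 3. Rounding the columns.} As $\mathcal F$ is a
forest, there are positive numbers $r_1,\dots,r_d$ and $c_\ed$ such
that $|u_{k\ed}|=r_kc_\ed$ for both ends $k$ of each edge $\ed$.
For $j\in C_l$, let $S(j)$ be the vertex set of the component of
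$\mathcal F$ containing $l$, and put
$$c_j=\frac{\nu_j}{r_l},\qquad
\gamma_j=\frac3W\left(\eta_1+\frac{R_j}{\nu_j}\right).$$
Call $j$ {\it good} if $\gamma_j\le e^{-7d}$.

Fix a good index $j\in C_l$. We apply Lemma \ref{L:round} to
matrices whose rows are indexed by $S(j)$, and whose columns are
indexed by the edges of this component together with $j$:
$$Y_{k\ed}=\frac{u_{k\ed}}{r_kc_\ed},\quad
Y_{kj}=\frac{z_{kj}}{r_kc_j},\qquad
G_{k\ed}=f_{k,j(\ed)},\quad G_{kj}=f_{kj}.$$
In the tree, each column $\ed$ is joined to the two ends of $\ed$,
and the column $j$ is joined to $l$. The corresponding entries of
$Y$ are $\pm1$.

For an admissible set $V$, let $\pi(V)$ be the product of the
numbers $r_k,c_\ed,c_j$ attached to its vertices. Suppose first
that $V$ is a whole path, and group its vertices into consecutive
pairs. By (\ref{E:u}), the pair containing a column $\ed$
contributes at least $\lambda_\ed$. The pair containing $j$, if
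there is one, contributes $\nu_j$. The columns $\ed\in V$ are the
edges of a path of $\mathcal F$, so (\ref{E:W}) gives
$$\pi(V)\ge W\ \hbox{ if }j\notin V,\qquad
\pi(V)\ge\nu_jW\ \hbox{ if }j\in V.$$
The vertex $j$ is a leaf. So deleting two adjacent inner vertices
divides $\pi(V)$ by a number $|u_{k\ed}|\le1$, and these bounds
hold for all admissible sets.

Let $y,g$ be the minors of $Y,G$ determined by $V$. Then
$\pi(V)\Phi(y,g)$ is a term of $R_0$ if $j\notin V$, and a term of
$R_j$ otherwise. Together with (\ref{E:minors}) and
$1-\theta\le\eta\le\eta_1$, this gives
$$|y|(1-\theta g\sign y)\le\gamma_j/3,\qquad\theta|g|\le1,\qquad
1-\gamma_j/3\le\theta\le1.$$
The last two relations imply (M1). If $|g|\le2/3$, the first one
gives $|y|\le\gamma_j$. If $|y|\ge1/2$, it gives
$g\sign y\ge1-2\gamma_j/3$. So $(y,g)$ is $\gamma_j$-matched. Since
$(25e^{-7})^d<1/10$, Lemma \ref{L:round} provides
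$\tau_{kj}\in\{-1,0,1\}$, $k\in S(j)$, such that
\begin{equation}\label{E:tau}
\left|\frac{z_{kj}}{r_kc_j}-\tau_{kj}\right|\le25^d\gamma_j,\qquad
|f_{kj}-\tau_{kj}|\le25^d\gamma_j.
\end{equation}
Put $\tau_{kj}=0$ if $k\notin S(j)$ or $j$ is not good, and define
$$t_j=c_j\sum_{k=1}^d\tau_{kj}\,r_kb_k.$$

\noindent{\bf Step 4. The matrix $(\tau_{kj})$ is totally
unimodular.} Apart from zero columns, the matrix is block diagonal.
There is one block for each component $S$, with rows $S$ and with
the good indices $j$ for which $S(j)=S$ as columns. Suppose that
some block is not totally unimodular, and take a smallest square
submatrix $N$ of it with $|\det N|\ge2$. Its proper minors are $0$
or $\pm1$. By (\ref{E:tau}), its entries differ from the
corresponding $f_{kj}$ by at most $d^2(25e^{-7})^d<1/10$ in total.
By (\ref{E:pert}), some minor of $(f_{kj})$ exceeds $3/2$ in
absolute value. This contradicts (\ref{E:minors}), because
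$\theta\ge19/20$. Thus the $t_j$ have the required form in the
basis $\{r_kb_k\}$.
\medskip

\noindent{\bf Step 5. The error.} As $\|b_k\|=1$, it suffices to
estimate the sum of the numbers $|z_{kj}-r_kc_j\tau_{kj}|$. There
are four kinds of terms.
\begin{itemize}
\item The terms with $k\notin S(j)$. Their sum is the total weight
of the pairs separated by $\mathcal F$, so it is at most
$\delta/2$.
\item The terms with $j$ good, $k\in S(j)$ and $\tau_{kj}=0$. Here
$|f_{kj}|\le1/2$, so $|z_{kj}|\le2\Phi(z_{kj},f_{kj})$. Their sum
is at most $2\eta\le\delta/10$.
\item The terms with $\tau_{kj}\ne0$. By (\ref{E:tau}),
$r_kc_j\le2|z_{kj}|\le2\nu_j$. So such a term is at most
$2\cdot25^d\gamma_j\nu_j\le e^{7d}\gamma_j\nu_j$.
\item The terms with $j$ not good and $k\in S(j)$. Such a term is
at most $\nu_j\le e^{7d}\gamma_j\nu_j$.
\end{itemize}
By (\ref{E:basis}) and (\ref{E:R}), the last two kinds contribute
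at most
$$de^{7d}\sum_j\gamma_j\nu_j\le de^{7d}\,\frac{3(8d+1)\eta_1}{W}
\le27d^2e^{34d}\frac{\ep}{\delta^{d-1}}=27d^2e^{-6d}\delta
\le\frac\delta{10}.$$
Hence $\sum_j\|z_j-t_j\|\le\delta$.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}

The example pairs representations of the wheel and the whirl, two
classical matroids which differ in a single basis (see
\cite{Oxl92}).

\begin{proof}{Proof} Let $t=31\delta<1/9$. Let $e_1,\dots,e_d$ be
the unit vectors of $\R^d$, with their indices and those of
coordinates read modulo $d$. For $1\le k\le d$ put
$$y_k=f_k=e_k,\qquad y_{d+k}=t(2e_k-e_{k+1}),\qquad
f_{d+k}=e_k-e_{k+1}.$$
Let $X$ be $\R^d$ with the norm $\max_j|\langle f_j,x\rangle|$.
Each $f_j$ has at most one entry $1$ and at most one entry $-1$,
the others being $0$. So the $f_j$ form a totally unimodular
matrix, and the usual determinant satisfies (\ref{E:norm}).

Let $J_0=\{d+1,\dots,2d\}$. We have $\det f_{J_0}=0$ and
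$\det y_{J_0}=t^d(2^d-1)$. The matrices $f_{J_0}$ and $y_{J_0}$
have the same pattern of signs, and their non-zero entries form a
cycle through all rows and columns. For any other $d$-element set
$J$, expansion along the unit vectors reduces $\det f_J$ and
$\det y_J$ to corresponding proper minors of these two matrices.
Such a minor has at most one non-zero term, so
$\det f_J=\sign\det y_J$. By the Cauchy--Binet formula, the
operator $Ux=\sum_j\langle f_j,x\rangle y_j$ satisfies
$\det U=\sum_{J\ne J_0}|\det y_J|\ge1$. The pairs
$(U^{-1}y_j,f_j)$ thus form a decomposition of $X$ of excess
$t^d(2^d-1)/\det U\le(62\delta)^d$. Let $A$ be its zonotope.

The support function of $UA$ is
$$h(x)=\|x\|_1+t\sum_{k=1}^d|2x_k-x_{k+1}|\le\tfrac43\|x\|_1.$$
Suppose that $\dbm(A,T)\le1+\delta$ for some $T\in\mt_d$. Replacing
$T$ by a linear image, we may assume that
$h\le h_T\le(1+\delta)h$. Write
$h_T(x)=\sum_ja_j|\langle\sigma_j,x\rangle|$, where $a_j>0$ and all
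non-zero determinants of $d$-tuples of the $\sigma_j$ have the same
absolute value. A vertex $v$ of the polytope $\{h_T\le1\}$ is
normal to a facet of $T$, so it is orthogonal to $d-1$ linearly
independent vectors $\sigma_j$. The functional
$\langle\cdot,v\rangle$ is then proportional to the determinant
with these $d-1$ vectors fixed. Hence all non-zero numbers
$\langle\sigma_j,v\rangle$ have the same absolute value.

For each $k$ take a vertex which maximizes the $k$-th coordinate,
and divide it by this coordinate. We get a vector $v_k=e_k+q_k$,
where the $k$-th coordinate of $q_k$ is $0$, and a number $r_k>0$
such that
$$h_T(v_k)\le h_T(e_k),\qquad
\langle\sigma_j,v_k\rangle\in\{-r_k,0,r_k\}\ \hbox{ for all }j.$$
The formula for $h$ gives
$$h(e_k)+(1-3t)\|q_k\|_1\le h(v_k)\le h_T(e_k)\le(1+\delta)h(e_k),$$
so $\|q_k\|_1\le2\delta$.

Since the indices are cyclic, $r_{k+1}\ge r_k$ for some $k$. For
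this $k$ the function $\psi(b)=h_T(v_k+bv_{k+1})$ is affine on
$[1,\infty)$. Let $\varphi(b)=h(e_k+be_{k+1})$. For $b\ge0$,
$$|\psi(b)-\varphi(b)|\le h_T(q_k+bq_{k+1})+\delta\varphi(b)
\le5\delta(1+b).$$
Hence $\varphi(1)-2\varphi(2)+\varphi(3)\le60\delta$. But $\varphi$
is the sum of $t|2-b|$ and a convex function, so this second
difference is at least $2t=62\delta$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:hex}}\label{S:hex}

\begin{proof}{Proof} The space $X'$ in Lemma \ref{L:poly} satisfies
$1+\kappa(X')\ge(1+\kappa(X))/(1+s)$, and we may let $s\to0$ and
$\ep'\to\ep$. So we may assume that $\ep>0$ and that $X$ itself has
a decomposition of excess at most $\ep$ with $Z\subset A$ and
$\vol A\le(1+\ep)\vol Z$. We may also assume that
$\kappa=\kappa(X)>0$. By John's theorem, $\kappa\le1$ and
$\dbm(A,B_\infty^d)\le d$. Put
$$\alpha=\kappa/7,\qquad \beta=3d^2\ep/\alpha=21d^2\ep/\kappa.$$
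We have to show that $\dbm(A,B_\infty^d)\le1+10d\beta$. This is
clear if $\beta>1/10$, so let $\beta\le1/10$.

We use the notation of Section \ref{S:coord}. Let
$B=\{1,\dots,d\}$. By (\ref{E:mixed}) with $h=0$ and $h=1$,
$$\E\Big(D(\xi_B)+\sum_{k,j}D(\xi_{B\setminus\{k\}},\zeta_j)\Big)
\le(1+dp)\mu\ep\le3d^2\ep\,\E\Delta(\xi_B).$$
As in Lemma \ref{L:basis}, some outcome gives coordinates in which
\begin{equation}\label{E:first}
1-\theta+\sum_{k,j}\Phi(z_{kj},f_{kj})\le3d^2\ep=\alpha\beta.
\end{equation}

We claim that for each $j$ there is at most one $k$ with
$\theta|f_{kj}|\ge1-\alpha$. The argument is a quantitative version
of the one in \cite[Section 4]{Ost08}. Suppose that both $k=1$ and
$k=2$ have this property. Let $E$ be the two-dimensional subspace
on which all $g_k$ with $k\ge3$ vanish, and let
$\varphi_k=f_{kj}g_k|_E$ for $k=1,2$. Then
$f_j|_E=\varphi_1+\varphi_2$. The set
$$H'=\{a\varphi_1+b\varphi_2:\ \max\{|a|,|b|,|a-b|\}\le1\}$$
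is a linear image of $H$, with vertices $\pm\varphi_1$,
$\pm\varphi_2$, $\pm(\varphi_1+\varphi_2)$. By (\ref{E:minors}),
$\theta H'\subset B_{E^*}$, and $\theta\ge1-\alpha$ by
(\ref{E:first}). Conversely, extend
$a\varphi_1+b\varphi_2\in B_{E^*}$ to $\varphi\in B_{X^*}$. Apply
(\ref{E:norm}) to the pairs $(\varphi,g_2)$, $(g_1,\varphi)$ and
$(\varphi,f_j)$, each completed by $g_3,\dots,g_d$. We get
$$\theta|af_{1j}|\le1,\qquad\theta|bf_{2j}|\le1,\qquad
\theta|(a-b)f_{1j}f_{2j}|\le1.$$
So $B_{E^*}\subset(1-\alpha)^{-2}H'$. The polar of a regular
hexagon is a regular hexagon, hence
$\dbm(B_E,H)\le(1-\alpha)^{-3}<1+\kappa$. This contradiction proves
the claim.

We can therefore partition the column indices into sets
$C_1,\dots,C_d$ so that $\theta|f_{kj}|<1-\alpha$ for
$j\notin C_k$. For such entries
$\Phi(z_{kj},f_{kj})\ge\alpha|z_{kj}|$, and (\ref{E:first}) gives
$$\sum_k\sum_{j\notin C_k}|z_{kj}|\le\beta.$$
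Let $n_k=\sum_j|z_{kj}|$ and $x_l=\sum_{j\in C_l}(\sign z_{lj})z_j$.
Since $b_k\in B_X\subset Z$, we have $n_k\ge1$. Also
$$\Pi:=\sum_l[-x_l,x_l]\subset Z\subset\sum_k[-n_kb_k,n_kb_k].$$
The entries of the matrix of the $x_l$ in the basis $\{n_kb_k\}$
differ from those of the identity matrix by at most $2\beta$ in
total. By (\ref{E:pert}), its determinant is at least
$2-e^{2\beta}\ge1-3\beta$. So $\Pi$ is a parallelepiped with
$\vol\Pi\ge(1-3\beta)\vol Z$.

Let $u\ge0$ be the least number with $A\subset(1+u)\Pi$. Then $A$
contains a pyramid over a facet of $\Pi$ which lies outside the
interior of $\Pi$ and has volume $\frac u{2d}\vol\Pi$. It also
contains the opposite pyramid. As $\ep\le\beta\le1/10$, we obtain
$$\frac ud\le\frac{1+\ep}{1-3\beta}-1\le6\beta,$$
and the theorem follows.
\end{proof}

\begin{remark}{Example} Let $d=2$, $0<s<1/2$ and $0<t\le1$. Put
$y_k=f_k=e_k$ for $k=1,2$, and
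$$y_3=t(e_1+e_2),\qquad f_3=(1-s)(e_1+e_2).$$
Define $X$, $U$ and $A$ from these vectors as in the proof of
Theorem \ref{T:sharp}. The excess is
$\ep=2ts/(1+2t(1-s))\le2ts$. For a planar ball $K$ let
$\omega(K)=\vol K/\max_{x,y\in K}|\det(x,y)|$. This is a linear
invariant, and $\omega(K)\le\dbm(K,L)^2\omega(L)$. Direct
computation gives
$$\omega(H)=3,\quad\omega(B_{X^*})=3-2s,\quad\omega(B_\infty^2)=2,
\quad\omega(A)=\frac{2(1+2t)}{1+t}.$$
Hence $\kappa(X)\ge s/3$ and $\dbm(A,B_\infty^2)\ge1+t/5$, so that
$$\kappa(X)\left(\dbm(A,B_\infty^2)-1\right)\ge\ep/30.$$
Thus the order of the estimate in Theorem \ref{T:hex} is attained.
Moreover, every MVSE for $X$ is a parallelogram, because
$\kappa(X)>0$. If $t$ is fixed and $s\to0$, the excess tends to $0$
while $A$ stays at distance at least $1+t/5$ from all MVSE for $X$.
\end{remark}

\end{document}
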